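\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\aut}{{\rm Aut}_{\K}(L)}
\newcommand{\aaut}{{\rm Aut}_{\K}(A)}

\begin{document}

\title{Automorphism Groups of Noetherian Generalized Down-Up Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carvalho and Lopes computed the automorphism group of a Noetherian generalized down-up algebra $L=L(f,r,s,\gamma)$ when $L$ is conformal and $r$ is not a root of unity. We drop both hypotheses. Call $L$ exceptional if $r$ and $s$ are roots of unity and one is a power of the other. We list the automorphisms of every non-exceptional $L$; these are exactly the algebras on which the automorphism group acts locally finitely. For exceptional $L$ we either list the automorphisms or describe them inside a free product or amalgam defined over a rational function field. In the latter case the group maps onto a free group of infinite rank and is not generated by locally finite automorphisms. This applies to the enveloping algebras of $\mathfrak{sl}_2$ and of the Heisenberg Lie algebra. One family is left open: the algebras that are finite over their center and have $r$ and $s$ of equal order. It contains the polynomial ring in three variables.
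\end{abstract}

\section*{Introduction}

The algebras $L=L(f,r,s,\gamma)$ of Cassidy and Shelton~\cite{CS} form a family containing the down-up algebras of Benkart and Roby~\cite{BR}, and with them $U(\mathfrak{sl}_2)$ and the enveloping algebra $U(\mathfrak{h})$ of the Heisenberg Lie algebra. They are Noetherian when $rs\neq0$. Carvalho and Lopes~\cite[Thm.~2.19]{CL} determined $\aut$ for Noetherian $L$ under two further hypotheses: $L$ is conformal, and $r$ is not a root of unity. They deduced the automorphism groups of the Noetherian down-up algebras for which $r$ and $s$ are not both roots of unity.

Later work has dealt with neighboring classes. Lopes and Razavinia~\cite{LR} treated the quantum generalized Heisenberg algebras that are not generalized down-up algebras, and Tang~\cite{Ta} treated down-up algebras over polynomial rings, away from roots of unity. Some algebras with constant $f$ are covered by results on skew polynomial rings and enveloping algebras~\cite{AC,CPWZ,Sm}. Su\'arez-Alvarez and Vivas~\cite{SV} handled quantum generalized Weyl algebras over a ring in one variable for all values of the parameter, and suggested that their ideas might apply to down-up algebras at roots of unity. They also showed by an example that new locally nilpotent derivations can appear in two variables. For $U(\mathfrak{sl}_2)$ and $U(\mathfrak{h})$, wild automorphisms were found by Joseph~\cite{Jo} and Alev~\cite{Al}.

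Here we consider all Noetherian $L$. We say that $L$ is \emph{exceptional} if $r$ and $s$ are roots of unity and one of them is a power of the other. Theorem~\ref{T:main} lists the automorphisms of every non-exceptional $L$, conformal or not. The group is then a solvable algebraic group of dimension at most $4$. This range is optimal, since $\aut$ never acts locally finitely on an exceptional $L$.

We call an exceptional algebra \emph{balanced} if it is finite over its center and $r$ and $s$ have the same order. Theorem~\ref{T:exc} describes $\aut$ for all exceptional algebras that are not balanced. Either the group is again solvable and we list its elements, or it is the stabilizer of $L$ in an explicit group of automorphisms of a central localization of $L$. The second description involves an integrality condition, and Theorem~\ref{T:free} shows that no list of the earlier kind can replace it. In that case $\aut$ maps onto a free group of infinite rank, and all locally finite automorphisms lie in the kernel. We have not found this in the literature even for $U(\mathfrak{sl}_2)$ or $U(\mathfrak{h})$.

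We do not determine $\aut$ for balanced algebras. These include the commutative polynomial ring $L(0,1,1,0)$ in three variables, for whose automorphism group we know of no description. For them we describe a large subgroup, and this is enough to decide, for every Noetherian $L$, whether $\aut$ is solvable (Corollary~\ref{C:alt}).

Several of the methods are adapted from earlier work. Conjugating the Euler derivation, as in Section~\ref{S:non}, is the strategy of~\cite{SV}. The Newton polygon reduction of Section~\ref{S:exc} goes back to Dixmier~\cite{D1,D2} and Rentschler~\cite{Re}. Proposition~\ref{P:Gamma} is a twisted version of results of Bavula and Jordan~\cite{BJ} on generalized Weyl algebras, and of Makar-Limanov~\cite{ML} and Blanc and Dubouloz~\cite{BD} on the surfaces $xy=a(w)$; see also~\cite{Fl}. The model for Theorem~\ref{T:free} is the theorem of Krsti\'c and McCool~\cite{KM} on free quotients of $SL_2(R[x])$, which extends~\cite{GMV}. Composing triangular maps with denominators to get an integral automorphism is an idea familiar from the plane; compare~\cite{Na,Ku}.

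\section{Generalized down-up algebras}\label{S:gdua}

The field $\K$ is algebraically closed of characteristic $0$, and automorphisms and derivations are $\K$-linear. We take $0\in\N$ and $\deg 0=-\infty$. The subgroup generated by $q$ is written $\langle q\rangle$, and LND stands for locally nilpotent derivation.

\subsection{Preliminaries}

For $f\in\K[h]$ and $r,s,\gamma\in\K$, the algebra $L=L(f,r,s,\gamma)$ has generators $x,y,h$ (in~\cite{CS}, $d,u,h$) and relations
\begin{equation}\label{E:rel}
xh=(rh-\gamma)x,\qquad hy=y(rh-\gamma),\qquad xy-syx+f(h)=0.
\end{equation}
We always assume $rs\neq0$, which is equivalent to $L$ being Noetherian~\cite[Props.~2.5--2.6]{CS}.

Let $R$ be a commutative domain, $\sigma$ an automorphism of $R$ and $0\neq a\in R$. The generalized Weyl algebra $R(\sigma,a)$ is generated over $R$ by $x,y$ with
\[
xb=\sigma(b)x,\quad by=y\sigma(b)\quad(b\in R),\qquad yx=a,\quad xy=\sigma(a).
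\]
It is a $\Z$-graded domain, with components $y^iR=Ry^i$ in degree $i\geq0$ and $x^iR=Rx^i$ in degree $-i$. It embeds in a skew Laurent ring $R[y^{\pm1}]$ by $x=y^{-1}a$. It has an antiautomorphism $\iota$ fixing $R$ and exchanging $x$ and $y$, and arguments ``by symmetry'' refer to $\iota$. Top and bottom degrees are additive on products, so factors of nonzero homogeneous elements are homogeneous. An automorphism is called \emph{homogeneous} if it preserves all degrees or reverses all degrees.

By~\cite[Lem.~2.7]{CS}, $L=D(\sigma,a)$ with
\[
D=\K[h,a],\qquad \sigma(h)=rh-\gamma,\qquad \sigma(a)=sa-f(h).
\]
The units of $L$ are the nonzero scalars. A nonzero non-unit is \emph{irreducible} if it is not a product of two non-units.

\begin{lemma}\label{L:irr}
The elements $x$ and $y$ are irreducible, and every homogeneous irreducible element lies in $\K^*x\cup\K^*y\cup D$. An irreducible polynomial of $D$ which is not a scalar multiple of $a$ or $\sigma(a)$ is irreducible in $L$.
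\end{lemma}
\begin{proof}
Homogeneous elements of positive degree lie in $yL\cap Ly$, and those of negative degree lie in $xL\cap Lx$. In a factorization of $y$ one factor has positive degree, so the other is a unit; likewise for $x$. This gives the first sentence. A product of elements of opposite nonzero degrees lies in $yDx=aD$ or in $xDy=\sigma(a)D$, which gives the second.
\end{proof}

We use the following standard facts. If $\partial$ is an LND of a domain of characteristic $0$, then $\deg_\partial b=\max\{i\mid\partial^ib\neq0\}$ is additive on products. Hence $\ker\partial$ contains the units and the factors of its nonzero elements, and $\partial b=0$ whenever $b$ divides $\partial b$. Also $\partial b=0$ if $\partial$ kills a nonconstant polynomial in $b$ with coefficients in $\ker\partial$. On a finitely generated $\Z$-graded algebra, a derivation is a finite sum of homogeneous components. The top component of an LND is an LND, and so is the top component of a locally finite derivation if its degree is positive.

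\subsection{Normal forms}\label{SS:nf}

Replacing $h$ by $\alpha h+\beta$ with $\alpha\neq 0$, we assume from now on that
\begin{itemize}
\item $\gamma\in\{0,1\}$, and $\gamma=0$ if $r\neq1$;
\item if $r=1$ and $\deg f\geq1$, the roots of $f$, counted with multiplicity, have sum zero.
\end{itemize}
Write $f=\sum c_ih^i$. If $\gamma=0$, put
\[
f_0=\sum_{r^i=s}c_ih^i,\qquad g=\sum_{r^i\neq s}\frac{c_i}{s-r^i}\,h^i.
\]
If $\gamma=1$, put $f_0=0$ and choose $g\in\K[h]$ with $sg(h)-g(h-1)=f(h)$, taking $g=0$ if $f=0$. In both cases the element $k=a-g(h)$ satisfies
\[
D=\K[h,k],\qquad\sigma(k)=sk-f_0(h).
\]
The algebra is conformal in the sense of~\cite{CL} exactly when $f_0=0$. Since $\sigma(f_0)=sf_0$, we have $\sigma^j(k)=s^jk-js^{j-1}f_0$. So $\sigma$ has finite order if and only if $r,s$ are roots of unity, $\gamma=0$ and $f_0=0$. This is also the condition for $L$ to be finite over its center. If $r,s$ are roots of unity and $\sigma$ has infinite order, then $r=1$ or $s\in\langle r\rangle$, so $L$ is exceptional.

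\subsection{Diagonal and triangular automorphisms}

Let $\h$ be the group of automorphisms
\[
h\mapsto\alpha h,\quad x\mapsto\lambda x,\quad y\mapsto\mu y,\qquad\text{where }\alpha,\lambda,\mu\in\K^*,\quad\alpha\gamma=\gamma,\quad f(\alpha h)=\lambda\mu f(h).
\]
For $f=0$, it is $(\K^*)^3$ if $\gamma=0$ and $(\K^*)^2$ if $\gamma=1$. For $f\neq0$, it is $\K^*\times\{\alpha\in\K^*\mid\alpha^\rho=1\}$ if $\gamma=0$ and $\K^*$ if $\gamma=1$. Here, as in~\cite{CL}, $\rho$ is the greatest common divisor of the differences of the exponents occurring in $f$.

Now let $\deg f\leq0$, and exclude the case $r=s=1$, $f\neq0$. If $r=s^e$ for some $e\in\N$, take the least such $e$. Then $g$ is constant and $\sigma(k)=sk$, and we put
\[
T=\begin{cases}\K k^e&\text{if $s$ is not a root of unity,}\\ k^e\,\K[x^\ell,y^\ell]&\text{if $s$ has order $\ell$.}\end{cases}
\]
If there is no such $e$, put $T=0$.

\begin{lemma}\label{L:tri}
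In this situation each $P\in T$ defines an automorphism fixing $x$ and $y$ and sending $h$ to $h+P$. The automorphisms $\phi$ with $\phi(x)\in\K^*x$ and $\phi(y)\in\K^*y$ form the group $T\rtimes\h$.
\end{lemma}
\begin{proof}
The subalgebra generated by $x,y$ is $W=\K[a](\sigma,a)$, and $L$ is an Ore extension of $W$ in the variable $h$. Let $\phi(x)=\lambda x$ and $\phi(y)=\mu y$. Since $\phi(W)=W$, degrees in $h$ show that $\phi(h)=\alpha h+P$ with $\alpha\in\K^*$ and $P\in W$. The relations~\eqref{E:rel} are preserved if and only if $\lambda\mu f=f$ and
\[
xP-rPx=(\alpha-1)\gamma x,\qquad Py-ryP=(\alpha-1)\gamma y.
\]
These conditions can be read on the homogeneous components of $P$, and by symmetry we need only consider a component $y^jp$ with $j\geq0$ and $p\in\K[a]$.

For $j=0$ they say $\sigma(p)-rp=(\alpha-1)\gamma$. If $\gamma=1$, then $r=1$ and the left side is a polynomial in $k$ without constant term, so $\alpha=1$. For $j>0$ the second condition says $\sigma(p)=rp$, and the first then becomes $(\sigma^j(a)-a)p=0$. So in all cases $\sigma(p)=rp$. If $p\neq0$, this forces $e$ to exist and $p$ to be a combination of powers $k^i$ with $s^i=r$, and moreover $s^j=1$. When $s$ has order $\ell$ we have $y^\ell x^\ell=\pm k^\ell+g^\ell$. Hence the conditions amount to $\alpha\gamma=\gamma$, $\lambda\mu f=f$ and $P\in T$.
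\end{proof}

\section{Automorphisms of non-exceptional algebras}\label{S:non}

In this section $L$ is not exceptional.

\subsection{Locally finite derivations}

\begin{proposition}\label{P:lf}
Every locally finite derivation of $L$ is homogeneous of degree $0$.
\end{proposition}
\begin{proof}
Otherwise, by symmetry, there is a nonzero homogeneous LND $\partial$ of degree $j>0$. As $\partial y\in yL$, we have $\partial y=0$. Write $\partial b=y^j\delta(b)$ for $b\in D$. Then $\delta$ is locally nilpotent, and $\delta\neq0$ because $y\partial x=\partial a$. The relation $by=y\sigma(b)$ and the Leibniz rule give
\[
\delta\sigma=\sigma\delta,\qquad\delta(bc)=\delta(b)c+\sigma^j(b)\delta(c).
\]

Suppose $\sigma^j\neq1$. Comparing $\delta(bc)$ with $\delta(cb)$ shows that $\delta=c_0(\sigma^j-1)$ for some nonzero $c_0$ in the fraction field of $D$. Since $\delta$ commutes with $\sigma$, we have $\sigma(c_0)=c_0$, so $\delta^m=c_0^m(\sigma^j-1)^m$. Thus $\sigma^j-1$ is locally nilpotent, and $r^j=s^j=1$. A nontrivial unipotent map has infinite order, so $L$ is exceptional by Section~\ref{SS:nf}.

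Suppose $\sigma^j=1$. Then $r,s$ are roots of unity, $\sigma(h)=rh$, $\sigma(k)=sk$, and $\delta$ is an LND of $\K[h,k]$. Take its top component for the degree in $h$, and then the top component of that for the degree in $k$. This is a nonzero LND $\delta'$ which commutes with $\sigma$ and sends monomials to multiples of monomials. If $\delta'k\neq0$, then $k$ does not divide $\delta'k$, so $\delta'k\in\K^*h^i$ and $s=r^i$. If $\delta'h\neq0$, we get $r=s^i$ in the same way. Again $L$ is exceptional.
\end{proof}

\subsection{The automorphisms of $L$}

If $f=0$ and $rs=1$, then $r\neq1$, and there is an automorphism $\zeta$ of order $3$ with $\zeta(x)=y$, $\zeta(y)=h$ and $\zeta(h)=x$.

\begin{proposition}\label{P:hom}
Let $\phi\in\aut$. Either $\phi$ is homogeneous, or $f=0$, $rs=1$ and $\phi\in\zeta^{\pm1}\h$.
\end{proposition}
\begin{proof}
Let $E$ be the derivation acting as $i$ on the component of degree $i$. Then $E'=\phi^{-1}E\phi$ is diagonalizable, so it has degree $0$ by Proposition~\ref{P:lf}. Thus $E'y=yb$ with $b\in D$, that is, $E(\phi y)=\phi(y)\phi(b)$. Comparing top and bottom degrees gives $\phi(b)\in D$. Comparing components then gives $\phi(b)=i$ for every degree $i$ occurring in $\phi(y)$. So $\phi(y)$ is homogeneous, and likewise $\phi(x)$.

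Next we find $h'\in h+\K[a]$, irreducible in $L$, with $\phi(h')$ homogeneous. If $\deg f\geq1$, let $h'$ be a monic linear factor of $f$. This works because $\phi(f(h))=s\phi(y)\phi(x)-\phi(x)\phi(y)$ is homogeneous. If $\deg f\leq0$, note that $E'(D)\subseteq D$ and $E'a\in\K a$. Local finiteness forces $E'h$ to have degree at most $1$ in $h$, and then forces the coefficient of $h$ to be a scalar. So $\K h+\K[a]$ is $E'$-stable, and we take for $h'$ an eigenvector in $h+\K[a]$. In both cases $h'$ is irreducible by Lemma~\ref{L:irr}.

The elements $\phi(x),\phi(y),\phi(h')$ are homogeneous, irreducible and pairwise non-proportional, and they generate $L$. So one lies in $\K^*x$, one in $\K^*y$ and one in $D$. If $\phi(h')\in D$, then $\phi$ is homogeneous.

Otherwise $\phi(h')$ has degree $\pm1$ and $\phi(x)\phi(y)$ has degree $\mp1$. If $f\neq0$, then $\phi(f(h))$ has a nonzero component of degree $\pm\deg f$, contradicting the third relation in~\eqref{E:rel}. So $f=0$ and $xy=syx$. By symmetry, assume $b=\phi(y)\in D$. Then $xh'=s^{\pm1}h'x$, so $\sigma(h')=rh'$ and $r=s^{\pm1}$. As $L$ is not exceptional, $r$ is not a root of unity, and $\gamma=0$. Apply $\phi$ to
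\[
xh'=rh'x,\qquad h'y=ryh',\qquad xy=syx.
\]
If $\phi(x)\in\K^*x$ we get $s=r$, $\sigma(b)=r^{-1}b$ and $\sigma(b)=sb$, which is impossible. So $\phi(x)\in\K^*y$ and $\phi(h')\in\K^*x$, and we get $rs=1$ and $\sigma(b)=rb$. The $r$-eigenspace of $\sigma$ is $h\K[ha]$, so irreducibility gives $b,h'\in\K^*h$. Hence $\phi\in\zeta\h$.
\end{proof}

\begin{proposition}\label{P:pm}
\begin{enumerate}
\item If $\deg f\geq1$, every degree-preserving automorphism lies in $\h$.
\item A degree-reversing automorphism exists if and only if $\deg f=1$ and $rs=1$. In that case there is an involution $\omega\in\aut$ exchanging $x$ and $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We have $\phi(x)=\lambda x$ and $\phi(y)=\mu y$, so $f(\phi h)=\lambda\mu f(h)$ in $D$. Hence $\phi(h)=\alpha h+\beta$ with $\alpha,\beta\in\K$. The first relation in~\eqref{E:rel} gives $(r-1)\beta=(1-\alpha)\gamma$, and one side is zero by our normalization. So $\alpha\gamma=\gamma$, and $\beta=0$ if $r\neq1$. If $r=1$, then $\beta=0$ because the roots of $f$ sum to zero.

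(b) Let $\phi$ reverse degrees and put $\theta=\phi|_D$. Then $\theta\sigma\theta^{-1}=\sigma^{-1}$ and $\theta(a)\in\K^*\sigma(a)$. Taking Jacobian determinants gives $rs=\pm1$.

Suppose $r$ is a root of unity. If $r$ and $s$ both have even order, then $s=\pm r^{-1}\in\langle r\rangle$. If $r$ has odd order, then $\langle r\rangle=\langle r^2\rangle\subseteq\langle s\rangle$, and similarly if $s$ has odd order. In each case $L$ would be exceptional. So $r$ is not a root of unity, whence $\gamma=0$ and $f_0=0$.

Now $\theta(h)$ is irreducible and lies in the $r^{-1}$-eigenspace of $\sigma$, which is contained in $kD$. Hence $\theta(h)\in\K^*k$ and $s=r^{-1}$. Similarly $\theta(k)\in\K^*h$. Comparing the terms in $k$ in $\theta(k+g(h))\in\K^*(sk+g(rh))$ gives $\deg g=1$, so $\deg f=1$.

Conversely, let $rs=1$ and $\deg f=1$. Then $r$ is not a root of unity, $f_0=0$ and $g=g_1h+g_0$ with $g_1\neq0$. Put $\theta(h)=sg_1^{-1}k$ and $\theta(k)=rg_1h$. Then $\theta^2=1$, $\theta\sigma=\sigma^{-1}\theta$ and $\theta(a)=\sigma(a)$, so $\theta$ extends to the required $\omega$.
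\end{proof}

\subsection{The group $\aut$}

\begin{theorem}\label{T:main}
Let $L=L(f,r,s,\gamma)$ be Noetherian, not exceptional, and normalized as in Section~\ref{SS:nf}. Then $\aut$ is:
\begin{enumerate}
\item $\h\rtimes\langle\zeta\rangle\simeq(\K^*)^3\rtimes\Z/3\Z$ if $f=0$ and $rs=1$;
\item $\K\rtimes\h$ if $\deg f\leq0$ and $r=s^e$ with $e\in\N$, where $c\in\K$ fixes $x,y$ and sends $h$ to $h+ck^e$;
\item $\h\rtimes\langle\omega\rangle\simeq\h\rtimes\Z/2\Z$ if $\deg f=1$ and $rs=1$;
\item $\h$ in all other cases.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{P:hom} and~\ref{P:pm} with Lemma~\ref{L:tri}. If $r=s^e$, then $s$ is not a root of unity, so $T=\K k^e$ and $rs\neq1$.
\end{proof}

\section{Automorphisms of exceptional algebras}\label{S:exc}

In this section $L$ is exceptional, and $\ell$ is the larger of the orders of $r$ and $s$.

\subsection{An invariant subalgebra}

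Choose generators $t,v$ of $D$, an element $u\in\K[t]$ and $\varepsilon\in\{0,1\}$ as follows, where $e\in\N$:
\[
\begin{array}{cl|cccc}
&&t&v&u&\varepsilon\\\hline
\text{(i)}&\gamma=0,\ f_0\neq0&h&k&s^{-1}f_0(t)&1\\
\text{(ii)}&\gamma=1&k&h&1&1\\
\text{(iii)}&\gamma=0,\ f_0=0,\ s=r^e&h&k&t^e&0\\
\text{(iv)}&\gamma=0,\ f_0=0,\ r=s^e,\ s\notin\langle r\rangle&k&h&t^e&0
\end{array}
\]
The balanced algebras are those of case (iii) with $\langle r\rangle=\langle s\rangle$. In every case, with $w=v/u$,
\[
\sigma(t)=qt,\qquad\sigma(w)=w-\varepsilon,
\]
where $q$ has order $\ell$. The element $z=t^\ell$ is central. Let $d$ be the degree of $a=k+g(h)$ in $v$. Thus $d=1$ in cases (i) and (iii), and $d=\max(\deg g,0)$ in cases (ii) and (iv). If $d\geq1$, the coefficient of $v^d$ in $a$ is a nonzero scalar.

Put $F=\K(t)$, so that $F^\sigma=\K(z)$, and
\[
B=L\otimes_{\K[z]}\K(z)=F[w](\sigma,a).
\]
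Let $\Gamma$ be the group of automorphisms of $B$ preserving both $\K[t]$ and $\K[z]$. If $\ell>1$, they multiply $t$ by a scalar. Let $\A$ be the group of automorphisms of $L$ preserving $\K[t]$ and $\K[z]$. These extend to $B$, so $\A=\{\phi\in\Gamma\mid\phi(L)=L\}$.

\begin{lemma}\label{L:inv}
If $L$ is not balanced, then $\aut=\A$.
\end{lemma}
\begin{proof}
Let $\phi\in\aut$. In cases (i) and (ii), $\sigma$ has infinite order, so the center of $L$ is $D^\sigma$. Since $\sigma^\ell$ fixes $F$ and sends $w$ to $w-\ell$, the center is $\K[z]$. So $\phi$ preserves $\K[z]$. From $\phi(t)^\ell\in\K[z]$ we get $\phi(t)\in D$, and then $\phi(t)\in\K[t]$.

In cases (iii) and (iv), $\sigma(v)=q'v$ with $q\notin\langle q'\rangle$. If $a\notin tD$, let $I=tL$. If $a\in tD$, then $t=a$ and $f=0$, and we let $I$ be either of the ideals $xL$ and $yL$. In each case $L/I$ embeds in a quantum torus in two variables with parameter $q'$. Leading monomials show that if $bc=\lambda cb$ for nonzero $b,c\in L/I$, then $\lambda\in\langle q'\rangle$.

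Now $\phi(t)\phi(y)=q\phi(y)\phi(t)$ and $\phi(x)\phi(t)=q\phi(t)\phi(x)$. So either $\phi(t)\in I$, or both $\phi(x)$ and $\phi(y)$ lie in $I$. The latter is impossible, since two irreducible elements of $I$ are proportional. As $xL\cap yL=aL$ when $f=0$, we obtain $\phi(t)\in tL$ in all cases. The same holds for $\phi^{-1}$, so $\phi(t)\in\K^*t$.
\end{proof}

In Sections~\ref{SS:lnd}--\ref{SS:tree} we assume $d\geq1$, and we put
\[
n=d\ell,\qquad X=x^\ell,\qquad Y=y^\ell.
\]

\subsection{Locally nilpotent derivations of $B$}\label{SS:lnd}

The localization $B[y^{-1}]$ is the Ore extension of the skew Laurent ring $F[y^{\pm1}]$ by $w$, which commutes with $F$ and satisfies $[w,y]=-\varepsilon y$. For $c\in YF^\sigma[Y]$ it therefore has an automorphism
\[
\tau_c^+:\quad w\mapsto w+c,\qquad\text{fixing $F$ and $y$}.
\]
Since $\tau^+_c(a)-a\in yB$ and $x=y^{-1}a$, this map preserves $B$. The $\tau^+_c$ form a subgroup $U^+$ of $\Gamma$, isomorphic to the additive group $YF^\sigma[Y]$. Put $U^-=\iota U^+\iota$. Its elements $\tau^-_c$, for $c\in XF^\sigma[X]$, fix $F$ and $x$ and send $w$ to $w+c$. Let $G$ be the group generated by $U^+$ and $U^-$. In the same way, $B$ has an LND $\partial^+$ which kills $F$ and $y$ and sends $w$ to $Y$.

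The monomials $w^jx^i$ and $w^jy^i$ form an $F$-basis of $B$. Assign to $x,y,w$ the points $(d,0)$, $(0,d)$, $(1,1)$, and extend additively, so that distinct monomials get distinct points. The \emph{support} of $b\in B$ is the set of points of its monomials. For a pair $p=(p_1,p_2)$ of positive integers, let $\nu_p(b)$ be the maximum of $p_1m_1+p_2m_2$ over the points $(m_1,m_2)$ of the support. This defines a filtration whose associated graded ring is, for every $p$, the domain
\[
\bar B=F[w](\bar\sigma,a_dw^d),\qquad\bar\sigma|_F=\sigma|_F,\quad\bar\sigma(w)=w,
\]
where $a_d\in F^*$ is the leading coefficient of $a$ in $w$. So $\nu_p$ is additive on products.

A nonzero LND $\partial$ of $B$ kills $F$. Hence the maximum of $\nu_p(\partial b)-\nu_p(b)$ is attained at one of $x,y,w$, and $\partial$ induces a nonzero $p$-homogeneous LND $\bar\partial$ of $\bar B$. It kills the leading forms of the elements of $\ker\partial$.

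We say that $b$ has \emph{type} $(i,j)$, with $i,j\geq1$, if its support contains $(di,0)$ and $(0,dj)$ and lies in the triangle spanned by these points and the origin. We write $F[x]$ and $F[y]$ for the skew polynomial subrings generated over $F$ by $x$ and by $y$.

\begin{lemma}\label{L:newton}
Let $\partial$ be a nonzero LND of $B$ or of $\bar B$. Each element of $\ker\partial$ lies in $F[x]$, lies in $F[y]$, or has a type. If $\partial x=0$ then $\ker\partial=F[x]$, and likewise for $y$.
\end{lemma}
\begin{proof}
Let $0\neq b\in\ker\partial$. Suppose a leading form of $b$ is a single term divisible by $w$. Then $\bar\partial$ kills $w$, hence $yx=a_dw^d$, hence $x$ and $y$, which is absurd. So every vertex of the convex hull of the support that is exposed by a positive weight lies on a coordinate axis. This is the first assertion.

If $\partial x=0$ and $b\notin F[x]$, then some leading form of $b$ lies in $F^*y^j$ with $j\geq1$. The corresponding leading form of $xb\in\ker\partial$ is a single term divisible by $w$, a contradiction.
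\end{proof}

The next proof uses two published results, both valid over any field of characteristic $0$. By Rentschler~\cite{Re}, the kernel of a nonzero LND of a polynomial ring in two variables is generated by a coordinate. By Vasconcelos~\cite{Va}, if $R\subseteq R'$ is an integral extension of commutative domains, then a derivation of $R'$ that restricts to an LND of $R$ is locally nilpotent.

\begin{lemma}\label{L:red}
Let $b\in B$ have type $(i,j)$ and be killed by a nonzero LND $\partial$, and let $p=(j,i)$. Then at least one of the following holds, and both hold if $i=j$.
\begin{enumerate}
\item For some $\tau\in U^+$ preserving $\nu_p$, the element $\tau(b)$ lies in $F[x]$ or has type $(i,j')$ with $j'<j$.
\item For some $\tau\in U^-$ preserving $\nu_p$, the element $\tau(b)$ lies in $F[y]$ or has type $(i',j)$ with $i'<i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The leading form $\bar b\in\ker\bar\partial$ involves both $x^i$ and $y^j$. By Lemma~\ref{L:newton}, $\bar\partial$ kills neither $x$ nor $y$, hence neither $X$ nor $Y$.

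The center of $\bar B$ is $\bar Z=F^\sigma[w,X,Y]$, with the single relation $YX=\kappa w^n$, where $\kappa\in F^\sigma$ is the norm of $a_d$. Setting
\[
X=\xi^n,\qquad Y=\kappa\eta^n,\qquad w=\xi\eta
\]
identifies $\bar Z$ with the invariants of $F^\sigma[\xi,\eta]$ under the maps $(\xi,\eta)\mapsto(\lambda\xi,\lambda^{-1}\eta)$ with $\lambda^n=1$. Here $\xi$ and $\eta$ have weights $p_1$ and $p_2$.

The restriction of $\bar\partial$ to $\bar Z$ extends uniquely to a derivation $\delta$ of $F^\sigma(\xi,\eta)$. From $\xi^n,\eta^n\in\bar Z$ we get $\delta\xi\in F^\sigma[\xi^{\pm1},\eta]$ and $\delta\eta\in F^\sigma[\xi,\eta^{\pm1}]$. The identity $\delta w=\eta\delta\xi+\xi\delta\eta$ then shows that both are polynomials. So $\delta$ is a nonzero LND of $F^\sigma[\xi,\eta]$, and its kernel is $F^\sigma[R]$ for a coordinate $R$ without constant term. Since $\delta$ is $p$-homogeneous and commutes with the cyclic group, $R$ is $p$-homogeneous and semi-invariant.

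A coordinate has a nonzero linear part, and $R$ is not a scalar multiple of $\xi$ or of $\eta$. Suppose that $\xi$ occurs in the linear part; we prove (a). If $\eta$ occurs, (b) follows by symmetry, and both occur if $i=j$. Up to a scalar,
\[
R=\xi+\lambda\eta^m,\qquad 0\neq\lambda\in F^\sigma,\quad p_1=mp_2,
\]
and semi-invariance gives $n\mid m+1$.

Let $c=\lambda(Y/\kappa)^{(m+1)/n}$. Then $\nu_p(c)=\nu_p(w)$, so $\tau_c^+$ preserves $\nu_p$ and induces an automorphism $\bar\tau$ of $\bar B$. We have $\bar\tau(X)=(w+\lambda\eta^{m+1})^n/\eta^n=R^n$. So $\bar\tau^{-1}\bar\partial\bar\tau$ kills $X$, hence $x$, and its kernel is $F[x]$. Therefore the leading form $\bar\tau^{-1}(\bar b)$ of $\tau^+_{-c}(b)$ lies in $F^*x^i$. Lemma~\ref{L:newton}, applied to $\tau^+_{-c}(b)$, gives (a).
\end{proof}

\subsection{The automorphisms of $B$}

Let $\NN$ be the group of homogeneous elements of $\Gamma$. Such an element $\chi$ is given by scalars $\lambda,\mu\in F^*$ and an automorphism $\theta$ of $F[w]$ preserving $\K[t]$ and $\K[z]$, in one of two ways:
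\[
\begin{array}{llll}
\chi(x)=\lambda x,&\chi(y)=y\mu,&\theta\sigma=\sigma\theta,&\theta(a)=\sigma^{-1}(\lambda\mu)\,a;\\[2pt]
\chi(x)=y\mu,&\chi(y)=\lambda x,&\theta\sigma=\sigma^{-1}\theta,&\theta(a)=\lambda\mu\,\sigma(a).
\end{array}
\]
Here $\theta(w)=\beta w+\beta_0$ with $\beta,\beta_0\in F$. The relation $\theta\sigma=\sigma^{\pm1}\theta$ gives $\beta\in F^\sigma$. Also $\chi(Y)$ is an $F^\sigma$-multiple of $X$ or $Y$. It follows that conjugation by $\chi$ preserves or exchanges $U^+$ and $U^-$.

Put $\nu=\nu_{(1,1)}$ and $S=\{\psi\in\Gamma\mid\nu\circ\psi=\nu\}$. Then $\NN\subseteq S$, and $\tau_c^\pm\in S$ if and only if $n\deg c\leq2$, the degree being taken in $Y$ or $X$.

\begin{lemma}\label{L:stab}
If $\chi\in\Gamma$ maps $F[x]$ or $F[y]$ onto $F[y]$, then $\chi\in U^+\NN\,(G\cap S)$.
\end{lemma}
\begin{proof}
Let $\chi(F[y'])=F[y]$, where $\{x',y'\}=\{x,y\}$. Then $\chi(y')=\alpha y+\alpha_0$ with $\alpha\in F^*$ and $\alpha_0\in F$. We first reduce to $\alpha_0=0$.

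If $\ell>1$, this follows from $ty'=q^{\pm1}y't$. If $\ell=d=1$, the maps $\tau^\pm_c$ with $\deg c\leq1$ are the translations of $x$ and $y$ by elements of $F$. They lie in $G\cap S$, and we compose $\chi$ on the right with one of them. If $\ell=1$ and $d\geq2$, we are in case (ii), so $[\chi(w),\alpha y+\alpha_0]=\pm(\alpha y+\alpha_0)$. Let $bx$ be the component of degree $-1$ of $\chi(w)$. Then
\[
\pm\alpha_0=\alpha[bx,y]=\alpha(\sigma-1)\big(\sigma^{-1}(b)a\big).
\]
If $b\neq0$, the right side has degree at least $d-1\geq1$ in $w$. So $b=0$ and $\alpha_0=0$.

Now $\chi$ extends to an isomorphism of Ore extensions $F[y'^{\pm1}][w]\to F[y^{\pm1}][w]$ which matches the coefficient rings. Hence $\chi(w)=\beta y^mw+C$ with $\beta\in F^*$, $m\in\Z$ and $C\in F[y^{\pm1}]$. Since $y'x'\in F[w]$ has degree $d$, the element $\chi(x')$ has degree $d$ in $w$ and leading coefficient in $F^*y^{md-1}$. But an element of $B$ of degree at most $d$ in $w$ is a combination of $x$ and of monomials $w^jy^i$ with $i\geq0$. So $m\geq0$. The same argument for $\chi^{-1}$ gives $m\leq0$. Thus $m=0$ and $C\in B\cap F[y^{\pm1}]=F[y]$.

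As $\chi(w)$ commutes with $t$, we can write $C=\sum_{j\geq0}C_jY^j$ with $C_j\in F$. In the relation $[\chi(w),\alpha y]=\pm\varepsilon\alpha y$, the components of degree greater than $1$ give $C_j\in F^\sigma$ for $j\geq1$. The coefficient of $w$ in degree $1$ gives $\beta\in F^\sigma$. With $c=(C_0-C)/\beta$, the automorphism $\tau_c^+\chi$ sends $y'$ to $\alpha y$ and $w$ to $\beta w+C_0$. So it lies in $\NN$.
\end{proof}

\begin{lemma}\label{L:gen}
The subgroup $G$ is normal in $\Gamma$, and $\Gamma=G\NN$.
\end{lemma}
\begin{proof}
Let $\phi\in\Gamma$. The LND $\phi\partial^+\phi^{-1}$ has kernel $\phi(F[y])$. Applying Lemma~\ref{L:red} repeatedly, we find $\psi\in G$ and $y'\in\{x,y\}$ with $\psi\phi(y)\in F[y']\setminus F$. The conjugate of $\partial^+$ by $\psi\phi$ kills this element, hence kills $y'$. By Lemma~\ref{L:newton}, $\psi\phi(F[y])=F[y']$. Now use Lemma~\ref{L:stab} or its mirror image, and the fact that $\NN$ normalizes $G$.
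\end{proof}

\subsection{A tree}\label{SS:tree}

Write $V_x=F[x]$ and $V_y=F[y]$. Let $\mathcal T$ be the bipartite graph whose vertices are the cosets $\psi S$ and the subalgebras $\psi V_x$ and $\psi V_y$, for $\psi\in\Gamma$. For every $\psi$, we join $\psi S$ to $\psi V_x$ and to $\psi V_y$. The group $\Gamma$ acts on $\mathcal T$. The graph is connected, because $\Gamma$ is generated by $\NN$, $U^+$ and $U^-$, which fix $S$, $V_y$ and $V_x$ respectively.

From $yx=a$ we get, for all $\psi\in\Gamma$,
\begin{equation}\label{E:deg}
\nu(\psi x)+\nu(\psi y)=d\,\nu(\psi w).
\end{equation}
Define the \emph{size} of a vertex by
\[
|\psi V_x|=\nu(\psi x),\qquad|\psi V_y|=\nu(\psi y),\qquad|\psi S|=\max\big(\nu(\psi x),\nu(\psi y)\big).
\]
These are well defined. The size of a subalgebra $V$ is the least value of $\nu$ on $V\setminus F$. By~\eqref{E:deg}, $|\psi S|$ is the largest value of $\nu\circ\psi$ on $\{b\mid\nu(b)\leq d\}$.

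\begin{proposition}\label{P:Gamma}
Along any path without backtracking that starts at $S$, the sizes of the successive cosets strictly increase. Consequently $\mathcal T$ is a tree. If $n\geq3$, then $\Gamma=(U^+*U^-)\rtimes\NN$. If $n\leq2$, then $\Gamma=S*_{S\cap J}J$, where $J$ is the stabilizer of $V_y$.
\end{proposition}
\begin{proof}
\emph{Claim 1}: if $V\neq V'$ are neighbors of a coset $M$, then $\max(|V|,|V'|)=|M|$.

A neighbor of $S$ is generated over $F$ by an element $b$ with $\nu(b)=d$ which is killed by a nonzero LND. If the neighbor is not $V_x$ or $V_y$, then $b$ has type $(1,1)$. By Lemma~\ref{L:red}(a), every neighbor of $S$ other than $V_y$ is therefore $\tau V_x$ with $\tau\in U^+\cap S$. By symmetry we may assume $M=\psi S$ and $V=\psi V_y$. Then $V'=\psi\tau V_x$ for such a $\tau$. Since also $V=\psi\tau V_y$ and $M=\psi\tau S$, the claim follows.

\emph{Claim 2}: if $M\neq M'$ are neighbors of $V$ and $|M|=|V|$, then $|M'|>|V|$.

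Say $M=\psi S$ and $V=\psi V_y$, so that $\nu(\psi y)\geq\nu(\psi x)$. By Lemma~\ref{L:stab}, $M'=\psi\tau_c^+S$ for some $c$, and $n\deg c>2$ because $M'\neq M$. By~\eqref{E:deg},
\[
\nu(\psi c)=\ell\deg c\cdot\nu(\psi y)\geq\tfrac12\, n\deg c\cdot\nu(\psi w)>\nu(\psi w).
\]
So $\nu(\psi\tau_c^+w)=\nu(\psi c)$, and~\eqref{E:deg} gives $\nu(\psi\tau_c^+x)=(n\deg c-1)\nu(\psi y)>|V|$.

Let $S=M_0,V_1,M_1,V_2,\dots$ be a path without backtracking. We have $|M_0|=|V_1|=d$. The two claims give inductively $|M_i|>|V_i|=|M_{i-1}|$. So no cycle passes through $S$, and by transitivity on cosets there are no cycles.

If $n\geq3$, then $U^\pm\cap S=1$. A nonempty reduced word in $U^+$ and $U^-$ thus gives a path without backtracking from $S$ to its translate, so its value is not in $S\supseteq\NN$. With Lemma~\ref{L:gen} this gives the stated structure.

If $n\leq2$, then $\tau_c^+V_x$ with $n\deg c=2$ is a neighbor of $S$ different from $V_x$ and $V_y$. By the description of neighbors in Claim 1 and its mirror image, $S$ acts transitively on its neighbors. So an edge is a fundamental domain for $\Gamma$, and $\Gamma$ is the amalgam of the stabilizers of its ends~\cite[I.4.1]{Se}.
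\end{proof}

\subsection{The group $\aut$}

\begin{theorem}\label{T:exc}
Let $L$ be Noetherian, exceptional and not balanced.
\begin{enumerate}
\item Suppose $d=0$. Then $\deg f\leq0$ and $T=k^e\K[x^\ell,y^\ell]$, with notation as in Lemma~\ref{L:tri}. If $s^2\neq1$, then $\aut=T\rtimes\h$. If $s^2=1$, then $\aut=(T\rtimes\h)\rtimes\Z/2\Z$, where the involution exchanges $x$ and $y$ and sends $h$ to $(-1)^\gamma h$.
\item Suppose $d\geq1$. Then $\aut=\{\phi\in G\NN\mid\phi(L)=L\}$, and $G\NN$ has the structure given in Proposition~\ref{P:Gamma}. In particular, if $d\ell\geq3$, every automorphism of $L$ is uniquely a product $\tau_1\cdots\tau_m\chi$, where $m\geq0$, $\chi\in\NN$, and the $\tau_i\neq1$ lie alternately in $U^+$ and $U^-$.
\end{enumerate}
If $L$ is balanced, then $d=1$ and (b) holds with the subgroup $\A$ in place of $\aut$.
\end{theorem}
\begin{proof}
Part (b) and the last sentence follow from Lemmas~\ref{L:inv} and~\ref{L:gen} and Proposition~\ref{P:Gamma}.

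Let $d=0$. We are in case (ii) or (iv), with $g$ constant and $f=(s-1)g$, so Lemma~\ref{L:tri} applies. Now $x$ and $y$ are units of $B$, and every unit of $B$ lies in some $F^*y^j$. Any $\phi\in\aut$ extends to $B$ by Lemma~\ref{L:inv}. So $\phi(x)$ and $\phi(y)$ are irreducible elements of $L$ of this form. They do not lie in $F\cap L=\K[t]=\phi(\K[t])$. Hence $\phi$ permutes $\K^*x$ and $\K^*y$.

If $\phi$ exchanges them, the third relation in~\eqref{E:rel} makes $yx-sxy=(1-s^2)a+sf$ a scalar, so $s^2=1$. Conversely, if $s^2=1$, then $r=1$, and $f=0$ if $s=1$. The stated involution then preserves~\eqref{E:rel}. Lemma~\ref{L:tri} completes the proof.
\end{proof}

\subsection{A free quotient}

An automorphism is \emph{locally finite} if every element lies in a stable finite-dimensional subspace. Examples are automorphisms of finite order, exponentials of LNDs, and the elements of any algebraic group acting rationally.

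\begin{theorem}\label{T:free}
Let $L$ be Noetherian and exceptional, with $d\geq1$. There is a homomorphism from $\A$ onto a free group of countably infinite rank whose kernel contains every locally finite element of $\A$. If $L$ is not balanced, this is a statement about $\aut$.
\end{theorem}

For the proof we measure where a vertex of $\mathcal T$ fails to be integral. The centralizer of $t$ in $L$ is the subalgebra $L'$ generated by $D$, $X$ and $Y$. It is the generalized Weyl algebra $D(\sigma^\ell,YX)$, in which $\K[t]$ is central, and
\[
YX=\kappa v^n+(\text{terms of lower degree in $v$, over }\K[t]),\qquad\kappa\in\K^*.
\]
For $\lambda\in\K$, let $O_\lambda=\K[t]_{(t-\lambda)}$ and $L'_\lambda=O_\lambda L'\subseteq B$. The quotient $\bar L_\lambda=L'_\lambda/(t-\lambda)L'_\lambda$ is a generalized Weyl algebra over $\K[v]$, and it is a domain. We define regularity as follows.
\begin{itemize}
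\item A subalgebra vertex $V$ is \emph{regular at $\lambda$} if the image of $V\cap L'_\lambda$ in $\bar L_\lambda$ contains every element that has a positive power in that image.
\item A coset $\psi S$ is \emph{regular at $\lambda$} if the $O_\lambda$-algebra $L'_\lambda$ is generated by its elements $b$ with $\nu(\psi^{-1}b)\leq n$.
\end{itemize}
An element of $\Gamma$ that maps $L'_\lambda$ onto $L'_\mu$ carries the vertices regular at $\lambda$ onto the vertices regular at $\mu$.

\begin{lemma}\label{L:reg}
\begin{enumerate}
\item The vertices $S$, $V_x$ and $V_y$ are regular at every $\lambda$.
\item Let $\xi\in F^\sigma$ have a pole at $t=\lambda$, where $u(\lambda)\neq0$. Then $\tau^+_{\xi Y^3}S$ and $\tau^+_{\xi Y^3}V_x$ are not regular at $\lambda$. Neither are $\tau^-_{\xi X^3}S$ and $\tau^-_{\xi X^3}V_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The image of $V_y\cap L'_\lambda$ is $\K[Y]$. This is the set of elements of $\bar L_\lambda\subseteq\K[v][Y^{\pm1}]$ of degree at most $0$ in $v$, and that degree is additive. So $V_y$ is regular, and by symmetry so is $V_x$. The algebra $L'_\lambda$ is generated by $X,Y,v$, on which $\nu$ takes the values $n,n,2$. If $n=1$, the generator $v$ is redundant. So $S$ is regular.

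(b) Let $\tau=\tau^+_{\xi Y^3}$ and $\pi=(u\xi)^{-1}\in(t-\lambda)O_\lambda$. Then $\pi\tau(v)=\pi v+Y^3$ has image $Y^3$ in $\bar L_\lambda$. Therefore $\pi^n\tau(YX)$ lies in $\pi^nYX+YL'_\lambda$ and has image $\kappa Y^{3n}$. So $\pi^n\tau(X)$ lies in $L'_\lambda$ and has image $\kappa Y^{3n-1}$.

If elements of $L'_\lambda$ have linearly independent images, then their $F$-span meets $L'_\lambda$ in their $O_\lambda$-span. Apply this to the powers of $\pi^n\tau(X)$, which span the centralizer of $t$ in $\tau V_x$. It shows that $\tau V_x\cap L'_\lambda$ has image $\K[Y^{3n-1}]$. This does not contain $Y$, so $\tau V_x$ is not regular.

The elements $b$ commuting with $t$ and satisfying $\nu(\tau^{-1}b)\leq n$ are spanned over $F$ by $\pi^n\tau(X)$, $Y$ and the $(\pi\tau(v))^j$ with $2j\leq n$. The images $\kappa Y^{3n-1}$, $Y$ and $Y^{3j}$ are linearly independent. So all such $b\in L'_\lambda$ have image in $\K[Y]\neq\bar L_\lambda$, and $\tau S$ is not regular. The remaining assertions follow by symmetry.
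\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
\emph{The homomorphism.} Let $\Phi$ be the free group on symbols $\e_m$, for $m\in\{1,2,\dots\}\cup\{\infty\}$, and put $\e_0=1$. For a coset $M$, let $m(M)\in\N\cup\{\infty\}$ be the number of $\lambda$ at which $M$ is not regular. Label an oriented edge $V\to M$ by $\e_{m(M)}$ if $V$ is regular at every $\lambda$, and by $1$ otherwise. Give the opposite edge the inverse label. The group $\A$ permutes the rings $L'_\lambda$, so it preserves the labels.

For $\phi\in\A$, let $\Theta(\phi)$ be the product of the labels along a path from $S$ to $\phi S$. Since $\mathcal T$ is a tree, this does not depend on the path. Concatenating paths shows that $\Theta:\A\to\Phi$ is a homomorphism.

If $\phi$ is locally finite, the sizes $|\phi^jS|$ are bounded. By Proposition~\ref{P:Gamma}, so are the distances from $S$ to $\phi^jS$, and hence the word lengths of the $\Theta(\phi)^j$. In a free group this forces $\Theta(\phi)=1$.

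\emph{Some elements of $\A$.} If the coefficients of $c$ lie in a ring $O$ with $\K[z]\subseteq O\subseteq\K(z)$, then $\tau_c^\pm$ preserves $OL$. This is because $\tau_c^\pm(v)=v+uc$ and $a\in\K[t,v]$. In the same way, for central indeterminates $\xi,\eta$, the maps $\tau_+=\tau^+_{\xi Y^3}$ and $\tau_-=\tau^-_{\eta X^3}$ are automorphisms of $L[\xi,\eta]$. The automorphisms
\[
\tau_+\tau_-^{\pm1}\tau_+^{-1},\qquad\tau_-\tau_+^{\pm1}\tau_-^{-1}
\]
send $x,y,h$ to polynomials in $\xi,\eta$. Let $N\geq1$ bound the degrees of these polynomials. The first two maps are the identity modulo $\eta$, and the last two are the identity modulo $\xi$.

Let $P,Q\subseteq\K^*$ be disjoint nonempty finite sets containing no $\ell$-th power of a zero of $u$. Put $\pi_P=\prod_{p\in P}(z-p)$, define $\pi_Q$ likewise, and specialize
\[
\xi=\pi_Q^N/\pi_P,\qquad\eta=\pi_P^N/\pi_Q,\qquad\phi=\tau_+\tau_-\tau_+^{-1}\tau_-^{-1}.
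\]
We check that $\phi$ preserves the localization of $L$ at each prime $z-p$ of $\K[z]$. For $p\notin P\cup Q$, both $\tau_+$ and $\tau_-$ preserve it. For $p\in P$, the functions $\xi^i\eta^j$ with $i\leq N$ and $j\geq1$ have no pole at $p$. So $\tau_+\tau_-^{\pm1}\tau_+^{-1}$ and $\tau_-$ preserve the localization, and hence so does $\phi$. For $p\in Q$, use $\phi=\tau_+(\tau_-\tau_+^{-1}\tau_-^{-1})$ in the same way. Since $L$ is free over $\K[z]$, it is the intersection of these localizations. Thus $\phi\in\A$.

\emph{Their images.} Consider the path
\[
S,\quad V_y,\quad\tau_+S,\quad\tau_+V_x,\quad\tau_+\tau_-S,\quad\tau_+\tau_-V_y,\quad\phi\tau_-S,\quad\phi V_x,\quad\phi S.
\]
The map $\tau_+$ preserves $L'_\lambda$ if $\lambda^\ell\notin P$, and $\tau_-$ preserves it if $\lambda^\ell\notin Q$. Lemma~\ref{L:reg} therefore gives the following.
\begin{itemize}
\item The vertices $S$, $V_y$, $\phi V_x$ and $\phi S$ are regular everywhere.
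\item We have $m(\tau_+S)=\ell|P|$ and $m(\phi\tau_-S)=m(\tau_-S)=\ell|Q|$.
\item The vertex $\tau_+V_x$ is not regular when $\lambda^\ell\in P$, and $\tau_+\tau_-V_y$ is not regular when $\lambda^\ell\in Q$.
\end{itemize}
Only the second and seventh edges carry nontrivial labels, and
\[
\Theta(\phi)=\e_{\ell|P|}\,\e_{\ell|Q|}^{-1}.
\]
As $|P|$ and $|Q|$ are arbitrary, the image of $\Theta$ involves infinitely many generators of $\Phi$. It is a subgroup of a countable free group and is not finitely generated, so it is free of countably infinite rank.
\end{proof}

\begin{corollary}\label{C:alt}
Let $L$ be any Noetherian generalized down-up algebra.
\begin{enumerate}
\item The group $\aut$ acts locally finitely on $L$ if and only if $L$ is not exceptional.
\item The group $\aut$ is solvable if $L$ is not exceptional, or is exceptional with $d=0$. Otherwise it contains a free group of infinite rank.
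\item If $L$ is not balanced, then $\aut$ is generated by locally finite automorphisms if and only if it is solvable.
\end{enumerate}
\end{corollary}
\begin{proof}
The groups in Theorems~\ref{T:main} and~\ref{T:exc}(a) are solvable and are generated by locally finite automorphisms. Those in Theorem~\ref{T:main} act locally finitely. For exceptional $L$, the orbit of $v$ contains $v+uY^j$ for all $j\geq1$, where $Y=y^\ell$, so it spans an infinite-dimensional space. The rest follows from Theorem~\ref{T:free}, since a surjection onto a free group splits.
\end{proof}

\begin{remark}
Lemma~\ref{L:inv} fails for every balanced algebra. There $r=s^{e'}$ for some $e'\in\N$, and the automorphism fixing $y$ and $k$ and sending $h$ to $h+k^{e'}y^\ell$ does not preserve $\K[t]=\K[h]$. So $\A$ is a proper subgroup of $\aut$, and our method gives no description of the whole group.
\end{remark}

\section{Automorphisms of down-up algebras}

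\subsection{Some classical examples}

The algebra $U(\mathfrak{sl}_2)$ is $L(h,1,1,1)$. It falls under case (ii), with $\ell=1$, $d=2$ and $z$ a Casimir element. The algebra $U(\mathfrak h)$ is $L(h,1,1,0)$, which falls under case (i), with $\ell=d=1$ and $z=h$. Neither is balanced. So both automorphism groups map onto a free group of infinite rank, and neither is generated by algebraic subgroups. The same holds for Smith's algebras $L(f,1,1,1)$ with $f\neq0$.

In these examples $\tau^+_{\xi Y^3}=\exp\operatorname{ad}(\xi y^3/3)$ and $\tau^-_{\eta X^3}=\exp\operatorname{ad}(-\eta x^3/3)$. Take
\[
\xi=\frac{(z-2)^N(z-3)^N}{z-1},\qquad\eta=\frac{(z-1)^N}{(z-2)(z-3)},
\]
with $N$ large. The commutator of the two exponentials is then an automorphism of $L$ with image $\e_1\e_2^{-1}$ under $\Theta$. It is therefore not a product of locally finite automorphisms.

\subsection{Down-up algebras}

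Let $r$ and $s$ be the roots of $X^2-\alpha X-\beta$, where $\beta\neq0$. The down-up algebra $A=A(\alpha,\beta,\gamma)$ is isomorphic to $L(h,r,s,\gamma)$, with its two generators corresponding to $x$ and $y$~\cite[Lem.~1.1]{CL}. The next result shows exactly how far the description in~\cite[Thm.~3.1]{CL} remains valid.

\begin{theorem}
Let $A=A(\alpha,\beta,\gamma)$ with $\beta\neq0$.
\begin{enumerate}
\item Suppose that $r$ or $s$ is not a root of unity, or that both are and neither order divides the other. Put $\h=(\K^*)^2$ if $\gamma=0$ and $\h=\K^*$ if $\gamma\neq0$. Then $\aaut\simeq\h\rtimes\Z/2\Z$ if $\beta=-1$, and $\aaut\simeq\h$ otherwise.
\item Suppose that $r$ and $s$ are roots of unity, and either $r=s$ or one order properly divides the other. Then $\aaut$ is described by Theorem~\ref{T:exc}(b), and it maps onto a free group of infinite rank.
\item Suppose that $r$ and $s$ are distinct roots of unity of the same order. Then $\aaut$ contains a free group of infinite rank.
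\end{enumerate}
\end{theorem}
\begin{proof}
If $r\neq1$, the normalization of Section~\ref{SS:nf} replaces $f=h$ by $h+\gamma/(r-1)$. If $r=1$, it only rescales $h$. In both cases $\deg f=1$ and the diagonal group is as stated. Since $\beta=-rs$, part (a) follows from Theorem~\ref{T:main}.

In (b) and (c) the algebra is exceptional and $d\geq1$. If $r=s$, then $\sigma$ has infinite order. So the algebra is not balanced in (b). Now apply Theorems~\ref{T:exc} and~\ref{T:free} for (b), and Corollary~\ref{C:alt} for (c).
\end{proof}

\end{document}
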